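\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Wb}{\mathbb{W}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
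\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\Heeg}{\mathrm{Heeg}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pure}{\mathrm{pure}}

\begin{document}
\title[Exotic Tate classes and Heegner points]{Exotic Tate classes on Hilbert modular surfaces and Heegner points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the points on quotients of modular Jacobians that arise by restricting line bundles from Hilbert modular surfaces to modular curves. The main case is that of the exotic Tate classes of Harder, Langlands and Rapoport, which in general are not combinations of Hirzebruch--Zagier curves. Away from CM factors, the resulting points span the same space as the Heegner points on an explicit family of Shimura curves. As an application, such points on a non-CM elliptic curve over $\Q$ have torsion trace unless the analytic rank is one. We also recover the Heegner points of every Shimura curve over $\Q$ from the fibers of maps from classical modular curves to CM elliptic curves.
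\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Chow--Heegner points, introduced by Bertolini, Darmon and Prasanna \cite{BDP14}, generalize Heegner points by replacing CM points on a curve with algebraic cycles on modular varieties of higher dimension. In the simplest case, one takes a modular curve $X$ on a Shimura surface, intersects it with a divisor, and maps the intersection to an elliptic curve parametrized by $X$. For the diagonal in $X \times X$ this construction is due to Zhang, and has been studied in \cite{YZZt, DRS12}. It also plays a role in the quadratic Chabauty method \cite{DLF21}. For Hilbert modular surfaces, it gives components of the Hirzebruch--Zagier cycles considered by Liu \cite{Liu16}.

Apart from Chern classes of automorphic bundles, a Hilbert modular surface has two kinds of divisor classes. Those of the first kind come from Hirzebruch--Zagier curves. These meet $X$ in CM points, so they lead back to Heegner points. The second kind was discovered by Harder, Langlands and Rapoport \cite{HLR86}, and is attached to Hilbert modular forms with complex multiplication by a biquadratic field. Klingenberg \cite{Kli87} and Murty and Ramakrishnan \cite{MR87} proved that these \emph{exotic} Tate classes are algebraic. Their proofs use the Lefschetz theorem on $(1,1)$-classes, and do not exhibit divisors that one could intersect with $X$. This leaves two questions.
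\begin{enumerate}
\item Can the exotic classes produce points outside the span of Heegner points, for instance rational points on elliptic curves of rank two?
\item Which points do they produce?
\end{enumerate}
A negative answer to the first question is predicted by the twisted form of the Gross--Kudla conjecture \cite{GK92}, which is a case of the arithmetic Gan--Gross--Prasad conjecture \cite{GGP12}. We answer both questions, away from CM factors, and without computing any heights.

To state the result, let $F$ be a real quadratic field of discriminant $D$, or let $F = \Q \times \Q$ and $D = 1$. For a neat congruence subgroup $\Gamma \subset \SL_2(F)$, put $S = \Gamma \backslash \Hb^2$ and let $X \to S$ be the diagonal modular curve. Its translates under $\GL_2^+(F)$ are accounted for by varying $\Gamma$. Let $J$ be the Jacobian of the compactification of $X$. The Manin--Drinfeld theorem identifies $\Pic(X) \otimes \Q$ with $J(\C) \otimes \Q$. Hence an algebraic line bundle $\Lc$ on $S$ and a homomorphism $\pi \colon J \to A$ to a complex abelian variety give a point
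\begin{equation}\label{eq:point}
\pi(\Lc|_X) \in A(\C) \otimes \Q .
\end{equation}
When $F$ is a field, we write $P_F(A)$ for the span of these points over all $\Gamma$, $\Lc$ and $\pi$.

For an imaginary quadratic field $K = \Q(\sqrt{-d}) \subset \C$, put $K^* := \Q(\sqrt{-dD})$, and fix an elliptic curve $E_K$ with CM by $K$. If $C$ is an indefinite quaternion algebra over $\Q$ split by $K$, we let $\Heeg_{K,C}(A) \subset A(\C) \otimes \Q$ be the span of the Heegner points for $K$ coming from the Shimura curves attached to $C$ (see Section~\ref{subsec:curves}). The case $C = M_2(\Q)$ is allowed.

\begin{theorem}\label{thm:main}
Let $F$ be a real quadratic field, and let $A$ be a complex abelian variety with no CM elliptic curve as an isogeny factor. Then
\[
P_F(A) = \sum_{K} \sum_{C} \Heeg_{K,C}(A),
\]
where $K$ runs over the imaginary quadratic fields, and $C$ over the indefinite quaternion algebras split by both $K$ and $K^*$.
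\end{theorem}

The contribution of each $K$ can be isolated. The exotic classes are grouped into spaces $\Ec_K \subset H^2(S, \C)$ spanned by the binary theta series \eqref{eq:eta}, and these also make sense for $F = \Q \times \Q$. Let $P_{F,K}(A)$ be the span of the points \eqref{eq:point} with $c_1(\Lc) \in \Ec_K$. For $F = \Q \times \Q$ we require $\Lc$ to be trivial along the two axes through the cusp $(\infty, \infty)$.

\begin{theorem}\label{thm:exotic}
Let $F$ be a real quadratic field or $\Q \times \Q$, and suppose that $E_K$ is not an isogeny factor of $A$. Then
\[
P_{F,K}(A) = \sum_C \Heeg_{K,C}(A),
\]
where $C$ runs over the indefinite quaternion algebras split by $K$ and $K^*$.
\end{theorem}

The proof compares two surfaces containing $X$. One is $S$. The other is the product $X \times X_C$ with a Shimura curve, in which $X$ is the fiber over a CM point. On each of them we have a theta form, and the two forms agree on $X$. On a curve, such an equality says nothing about the points \eqref{eq:point}. We therefore enlarge $X$ to a three-dimensional ball quotient $Y$, and the two surfaces to sixfolds containing $Y$, see \eqref{eq:varieties}. The theta forms extend, and still agree on $Y$ (Lemma~\ref{lem:restrict}). Since the Picard variety of $Y$ has complex multiplication, the corresponding line bundles agree on $X$ up to CM factors (Proposition~\ref{prop:compare}). We then show that the bundles on $X \times X_C$ are correspondences between the two Jacobians, and that there are enough of them (Propositions~\ref{prop:constant} and~\ref{prop:span}).

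Several of the ingredients come from earlier work. Adding a definite summand and cancelling its theta function is the embedding trick of Borcherds \cite[Section~8]{Bor98}, which is applied to binary theta series in \cite{Via19} and \cite[Proposition~3.1]{ELS22}. The factorization of the Kudla--Millson form on the ball into two one-forms is used by Bergeron, Millson and Moeglin \cite{BMM16}. Ichino and Prasanna \cite{IP23} obtain Hodge classes on products of quaternionic Shimura varieties by restriction from a larger quaternionic unitary group. Seesaw arguments for algebraic cycles appear in Xue's work on the unitary Gan--Gross--Prasad conjecture \cite{Xue19}.

Combining the theorems with the Gross--Zagier formula and Kolyvagin's method gives the following. For an elliptic curve $E/\Q$ and a ring class character $\chi$ of $K$, let $E^\chi$ be the $\chi$-eigenspace of $E(K^{\mathrm{ab}}) \otimes \C$. If $L(E/K, \chi, s)$ has sign $-1$, then its local root numbers single out an indefinite quaternion algebra $C(E, \chi)$ split by $K$.

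\begin{corollary}\label{cor:elliptic}
Let $E/\Q$ be an elliptic curve without CM.
\begin{enumerate}
\item The space $P_{F,K}(E) \otimes \C$ is the sum of the $E^\chi$ for which $L(E/K, \chi, s)$ has a simple zero at $s = 1$ and $K^*$ splits $C(E, \chi)$.
\item Let $F$ be real quadratic. If $\mathrm{ord}_{s=1} L(E,s) \neq 1$, then every element of $P_F(E) \subset E(\overline{\Q}) \otimes \Q$ has trace zero in $E(\Q) \otimes \Q$.
\end{enumerate}
\end{corollary}

For $F = \Q \times \Q$ we have $K^* = K$, so that every Shimura curve occurs. The result can then be phrased in terms of the compact modular curves $X(N)$ alone.

\begin{corollary}\label{cor:fibers}
Suppose that $E_K$ is not an isogeny factor of $A$. Let $f$ run over the non-constant maps $X(N) \to E_K$ with $f(\infty) = O$, for all $N$, and let $\pi$ run over the homomorphisms from the Jacobian of $X(N)$ to $A$. Then the points
\[
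\pi\big(f^*(O) - \deg(f) \cdot \infty\big)
\]
span $\sum_C \Heeg_{K,C}(A)$, where $C$ runs over all indefinite quaternion algebras split by $K$.
\end{corollary}

\begin{remark}
For Hecke correspondences on $X \times X$, the points \eqref{eq:point} are supported on CM points of $X$ itself, as in \cite{DLF21}. This is false for the exotic classes, so the compact Shimura curves in Theorem~\ref{thm:main} cannot be omitted. See Section~\ref{sec:example}.
\end{remark}

\begin{remark}
We do not prove a height formula, and we do not treat restrictions to compact Hirzebruch--Zagier curves. The hypothesis on $A$ is used only at the end of the proof of Proposition~\ref{prop:compare}.
\end{remark}

In Section~\ref{sec:prelim} we collect the results that we quote and set up the six varieties. The theta forms are constructed in Section~\ref{subsec:theta}, and their line bundles are compared in Section~\ref{subsec:compare}. Section~\ref{subsec:corr} deals with the correspondences, and Section~\ref{subsec:proofs} contains the proofs of the statements above. We end with an example.

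\section{Preliminaries}\label{sec:prelim}
All varieties are over $\C$. For an abelian group $N$ we write $N_\Q := N \otimes_\Z \Q$ and $N_\C := N \otimes_\Z \C$. All levels are neat congruence subgroups. We shrink them whenever necessary, and identify a cohomology class or a line bundle with its pullbacks. With rational coefficients, pullback to a Galois cover is an isomorphism onto the invariants, so nothing is lost. If $p$ is a covering of modular curves, we replace $\pi \colon J \to A$ by $\deg(p)^{-1} \pi \circ p_*$, which does not change \eqref{eq:point}.

\subsection{Line bundles and Hodge classes}
Let $Z$ be a smooth quasi-projective variety with smooth projective compactification $\overline Z$. The image $H^2_\pure(Z)$ of $H^2(\overline Z, \Q)$ in $H^2(Z, \Q)$ is the weight two part, and is a polarizable Hodge structure. Let $\Hdg(Z)$ be its subspace of rational $(1,1)$-classes. By semisimplicity, $\Hdg(Z)$ has a unique complementary Hodge substructure. We denote the resulting projection, and its $\C$-linear extension, by
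\[
H^2_\pure(Z) \to \Hdg(Z), \quad c \mapsto c^{\Hdg}.
\]
It commutes with pullback under morphisms of varieties.

\begin{lemma}\label{lem:pic}
The map $c_1 \colon \Pic(Z)_\Q \to \Hdg(Z)$ is surjective, and its kernel is the image of $\Pic^0(\overline Z)_\Q$.
\end{lemma}
\begin{proof}
By semisimplicity, every element of $\Hdg(Z)$ lifts to a Hodge class on $\overline Z$, which is a divisor class. Every line bundle on $Z$ extends to $\overline Z$, and the kernel of $H^2(\overline Z, \Q) \to H^2(Z, \Q)$ is spanned by the boundary divisors. This gives the second claim.
\end{proof}

\subsection{Shimura curves and Heegner points}\label{subsec:curves}
Let $C$ be an indefinite quaternion algebra over $\Q$ with norm one group $C^1$. For a level $\Gamma' \subset C^1(\Q)$, put $X_C := \Gamma' \backslash \Hb$, and let $J_C$ be the Jacobian of $\overline X_C$. Define $\xi \in \Pic(\overline X_C)_\Q$ to be the canonical class divided by its degree if $C$ is a division algebra, and the class of any cusp otherwise. It is compatible with pushforward under change of level, and with the action of the elements of $C^\times$ of positive norm. We set
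\[
\Heeg_{K,C}(A) := \mathrm{span}_\Q \{ \rho(w - \xi) \},
\]
where $\Gamma'$ is arbitrary, $\rho \in \Hom(J_C, A)$, and $w$ is a point with CM by $K$. By the Skolem--Noether theorem, any two such points of $\Hb$ are conjugate under an element of $C^\times$ of positive norm. Since the level varies, it is enough to use a single point $w$.

The next statement combines the Gross--Zagier formula of Yuan, Zhang and Zhang \cite[Theorems~1.2 and~1.3]{YZZ13} with Nekov\'a\v{r}'s version of Kolyvagin's theorem \cite{Nek07}.

\begin{theorem}\label{thm:GZ}
Let $E/\Q$ be an elliptic curve without CM. Then $\Heeg_{K,C}(E)_\C$ is the sum of the spaces $E^\chi$ over the ring class characters $\chi$ of $K$ such that $L(E/K, \chi, s)$ has a simple zero at $s = 1$ and $C(E, \chi) \cong C$. Each of these spaces is a line.
\end{theorem}

These references use parametrizations of $E$ by the full Shimura curve over $\Q$, which give the same points as our homomorphisms over $\C$. Indeed, the Tate module of $E$ remains absolutely irreducible on open subgroups. So a newform contributing to $\Hom(J_C, E)$ is a Dirichlet twist of the newform of $E$, and every homomorphism is defined over a cyclotomic field. At a sufficiently deep level, this field lies in the field of constants of the Shimura curve.

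We also need some notation for correspondences. Let $\Mc \in \Pic(X \times X_C)_\C$, and extend it to $\overline X \times \overline X_C$. Restricting to the fibers over the points of a divisor $\mathfrak{d}$ on $\overline X_C$ gives an element $\Mc(\mathfrak d) \in \Pic(X)_\C = J(\C)_\C$. It depends only on $\Mc$ and on the class of $\mathfrak d$. On divisors of degree zero, this defines an element $\rho_\Mc \in \Hom(J_C, J)_\C$, and
\begin{equation}\label{eq:fiber}
\Mc|_{X \times \{w\}} = \rho_\Mc(w - \xi) + \Mc(\xi).
\end{equation}

\subsection{Binary theta series and exotic classes}
Put $M := K \otimes F$. The two maps $F \to \R$ extend $K$-linearly to maps $M \to \C$. Let $a \in F^\times$ have negative norm, and label the two maps by $+$ and $-$ so that $a_+ > 0 > a_-$. For a Schwartz function $\phi \in \Sc(\hat M)$ on the finite adeles of $M$, define
\begin{equation}\label{eq:eta}
\eta_{a, \phi} := \sum_{\lambda \in M} \phi(\lambda)\, \lambda_+ \overline{\lambda_-}\; e^{2\pi i \left(a_+ |\lambda_+|^2 z_+ + a_- |\lambda_-|^2 \overline{z}_-\right)}\, dz_+ \wedge d\overline{z}_- .
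\end{equation}
This is a cuspidal harmonic $(1,1)$-form on $S$ for some level. We let $\Ec_K$ be the span of the classes of all $\eta_{a,\phi}$.

Suppose that $F$ is a field. Then $\lambda_+ \overline{\lambda_-}$ is the norm of $\lambda$ from $M$ to $K^*$. The restriction to $\SL_2$ of a dihedral representation is spanned by binary theta series \cite{LL79}. Hence $\Ec_K$ is the $(1,1)$-part of the cohomology attached to the weight two newforms with CM by $M$ whose CM type is induced from $K^*$. By a \emph{modular curve on $S$} we mean the image of $\gamma \Delta$, where $\Delta \subset \Hb^2$ is the diagonal and $\gamma \in \GL_2(F)$ has totally positive determinant. We write $\Omega^1_S = \omega_1 \oplus \omega_2$ for the decomposition coming from the two factors of $\Hb^2$.

\begin{theorem}[{\cite{HLR86, Kli87, MR87}}]\label{thm:tate}
Let $F$ be a real quadratic field. Each $\Ec_K$ is spanned by elements of $\Hdg(S)$. The space $\Hdg(S)_\C$ is spanned by $c_1(\omega_1)$, $c_1(\omega_2)$, the classes of modular curves, and the spaces $\Ec_K$.
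\end{theorem}

In this case $H^1(S, \Q) = 0$, so that $\Pic(S)_\Q = \Hdg(S)$.

Now suppose that $F = \Q \times \Q$. We may take $S = X \times X$. By Shimura \cite{Shi71, Shi72}, the weight two binary theta series for $K$ span the holomorphic differentials of the largest quotient $J^K$ of $J$ that is isogenous to a power of $E_K$. Thus $\Ec_K$ is the $(1,1)$-part of $H^1(J^K) \otimes H^1(J^K)$. It is spanned by the classes of the bundles
\begin{equation}\label{eq:poincare}
(f \times f')^* \mathcal{P}, \qquad f, f' \colon (\overline X, \infty) \to (E_K, O),
\end{equation}
where $\mathcal P$ is the Poincar\'e bundle. In both cases, every class in $\Ec_K$ therefore has a unique lift to $\Pic(S)_\C$, subject in the second case to triviality along the two axes. We call it the \emph{normalized} lift.

\subsection{Hermitian spaces and Shimura varieties}\label{subsec:setup}
Fix $a \in F^\times$ of negative norm. Let $W$ be the $K$-vector space $M$ with the Hermitian form $(\lambda, \mu) := \tr_{M/K}(a \lambda \overline \mu)$, and put $Q(\lambda) := (\lambda, \lambda)$. It has signature $(1,1)$ and determinant $D\,\Nm(a)$. Choose an orthogonal basis $e_1, e_2$ with $Q(e_1) > 0$, and let $C = C_a := K \oplus K \mathbf j$ be the quaternion algebra with $\mathbf j^2 = -Q(e_2)/Q(e_1)$. Sending $e_1, e_2$ to $1, \mathbf j$ identifies $W$ with $C$, and $Q$ with a positive multiple of the reduced norm. Left multiplication by $C$ extends the action of $K$. Right multiplication is $K$-linear, and identifies $C^1$ with $\SU(W)$.

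\begin{lemma}\label{lem:algebras}
As $a$ varies, $C_a$ runs through the indefinite quaternion algebras split by $K$ and $K^*$.
\end{lemma}
\begin{proof}
Put $b = a \sqrt D$, where $\sqrt D = (1,-1)$ if $F = \Q \times \Q$. Then $b$ runs through the elements of positive norm, and $C_a = (-d, \Nm(b))$. This algebra is indefinite. Since $(D, \Nm(b))$ is split, it is also isomorphic to $(-dD, \Nm(b))$. Conversely, let $C$ be split by $K$ and $K^*$. By the common slot theorem \cite[Chapter~III, Section~4]{Lam05}, there is $t \in \Q^\times$ with $C \cong (-d, t) \cong (-dD, t)$. Then $(D, t)$ is split, so $t$ is a norm from $F$. It is positive if $C$ is indefinite.
\end{proof}

Let $\delta = i \sqrt d$. We equip $V_1 := K^2$ with the Hermitian form $\delta^{-1}(v_2 \overline{v_1'} - v_1 \overline{v_2'})$. Then $\SU(V_1) = \SL_2$, and the negative lines in $V_1 \otimes \R$ are the $\C \cdot (z, 1)$ with $z \in \Hb$. Let $V_0$ be a positive definite Hermitian plane over $K$, and put
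\[
V := V_1 \oplus V_0, \qquad G := \SU(V), \qquad G_F := \Res_{F/\Q} \SU(V \otimes_\Q F).
\]
Their symmetric spaces are $\mathcal B$ and $\mathcal B^2$, where $\mathcal B$ is the three-dimensional ball of negative complex lines in $V_\R := V \otimes_\Q \R$. Both groups act on the symplectic $\Q$-vector space
\begin{equation}\label{eq:sympl}
\Wb := V \otimes_K W, \qquad \langle v \otimes \lambda, v' \otimes \mu \rangle := \pm \tr_{K/\Q}\big(\delta (v, v') (\lambda, \mu)\big).
\end{equation}
The sign will be fixed in Section~\ref{subsec:theta}. We have $\Wb = \Wb_1 \oplus \Wb_0$ with $\Wb_k := V_k \otimes_K W$. Here $\Wb_1 = \Q^2 \otimes_\Q W$ is the usual symplectic space for the pair $(\SL_2, \mathrm O(W, Q))$.

Let $H$ be the simply connected cover of the identity component of the centralizer in $\Sp(\Wb)$ of the right action of $C$. To describe it over $\R$, write $W_\R = \C \otimes_\R \Pi$, where $\Pi$ is the simple right module of $C_\R \cong M_2(\R)$. The Hermitian form is invariant under $\SL(\Pi)$, so its restriction to $\Pi$ is $i$ times a symplectic form. Hence
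\begin{equation}\label{eq:realform}
\Wb_\R = V_\R \otimes_\R \Pi ,
\end{equation}
and \eqref{eq:sympl} is the product of $\mathrm{Re}(v, v')$ with a symplectic form on $\Pi$. It follows that $H(\R) = \mathrm{Spin}(6,2)$. Its symmetric space $\mathcal D$ consists of the negative real planes in $V_\R$. We give it the complex structure for which $\mathcal B \subset \mathcal D$ is holomorphic.

The group $\SL_2 \times C^1$ acts on $\Wb_1 = \Q^2 \otimes W$, with $C^1$ multiplying from the left, and we let it act trivially on $\Wb_0$. This commutes with the right action of $C$. We obtain a commutative diagram of simply connected groups
\begin{equation}\label{eq:groups}
\begin{tikzcd}
\Res_{F/\Q}\SL_2 \arrow[d] & \SL_2 \arrow[l] \arrow[r] \arrow[d] & \SL_2 \times C^1 \arrow[d] \\
G_F & G \arrow[l] \arrow[r] & H.
\end{tikzcd}
\end{equation}
The symmetric space of $\SL_2 \times C^1$ is the space of negative real planes in $V_1 \otimes \R$. For a suitable isomorphism $C_\R \cong M_2(\R)$, it is $\Hb \times \Hb$ with its usual complex structure. The norm one elements of $K \subset C$ act on $V_1$ as scalars. The planes they fix are the complex lines, so $\mathcal B$ meets $\Hb \times \Hb$ in $\Hb \times \{w_0\}$, where $w_0$ is the fixed point of $K^\times$. Passing to arithmetic quotients gives
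\begin{equation}\label{eq:varieties}
\begin{tikzcd}[column sep=large]
S \arrow[d] & X \arrow[l] \arrow[r, "{z \mapsto (z, w_0)}"] \arrow[d] & X \times X_C \arrow[d] \\
Y_F & Y \arrow[l] \arrow[r] & Z.
\end{tikzcd}
\end{equation}
The varieties in the second row have dimensions $6$, $3$ and $6$. All maps are holomorphic, hence algebraic by Borel's theorem.

\begin{proposition}\label{prop:geometry}
The varieties in \eqref{eq:varieties} have the following properties.
\begin{enumerate}
\item The groups $H^2(Y_F, \Q)$ and $H^2(Z, \Q)$ are pure of weight two, and $H^1(Y, \Q)$ is pure of weight one.
\item The map $c_1 \colon \Pic(Z)_\Q \to H^2(Z, \Q)$ is bijective.
\item The abelian variety $\Pic^0(\overline Y)$ is isogenous to a power of $E_K$.
\end{enumerate}
\end{proposition}
\begin{proof}
In each case the boundary of the Baily--Borel compactification has codimension at least three. A general two-dimensional linear section is therefore a smooth projective surface which misses the boundary. By the Lefschetz theorem for quasi-projective varieties \cite[Part~II, Section~1.2]{GM88}, restriction to this surface is injective in degrees at most two. This proves (1).

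The Lie group $H(\R)$ is almost simple of real rank two, so $H^1(Z, \Q) = 0$ by Kazhdan's theorem. In view of (1) and Lemma~\ref{lem:pic}, claim (2) follows once we know that $\overline Z$ has no holomorphic two-form $\alpha \neq 0$. The invariant K\"ahler form $\Omega$ has Poincar\'e growth on a toroidal compactification \cite{Mum77}. So $\alpha \wedge \overline \alpha \wedge \Omega^4$ is integrable, and $\alpha$ is a square integrable harmonic form. This would give a unitary representation of $\mathrm{Spin}(6,2)$ with relative Lie algebra cohomology of type $(2,0)$. But by the classification of Vogan and Zuckerman \cite{VZ84}, cohomology of type $(k, 0)$ with $k > 0$ occurs for $\mathrm{Spin}(n,2)$ only if $k \ge n/2$.

For (3), we use that the Albanese variety of a compactified unitary Shimura variety of signature $(n,1)$ with $n \ge 2$ is isogenous to a product of CM abelian varieties attached to Hecke characters of $K$ of weight one. This is \cite[Corollary~4.20]{Liu21}, and goes back to \cite{MR92} for surfaces. Since $K$ is imaginary quadratic, their CM types are induced from $K$. Over $\C$ they are therefore isogenous to powers of $E_K$.
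\end{proof}

\section{Main Results}
The element $a$, and hence $C$ and the diagram \eqref{eq:varieties}, remain fixed until Section~\ref{subsec:proofs}.

\subsection{Two theta forms}\label{subsec:theta}
Let $\omega$ be the adelic Weil representation attached to $\Wb$. We write its space as $\Sc_\infty \otimes \Sc_{\mathrm f}$, and denote by $\Theta$ the theta distribution. Both factor according to $\Wb = \Wb_1 \oplus \Wb_0$.

For each group $\mathcal G$ in \eqref{eq:groups}, the map $\mathcal G(\A) \to \Sp(\Wb)(\A)$ has a continuous lift to the metaplectic group which extends the canonical lift on rational points. For $G_F$ and $H$ this is the splitting for unitary and quaternionic unitary groups, see \cite[Proposition~3.1.1]{GR91}, \cite{Kud94} and \cite[Appendix~A]{IP23}. The other groups map to one of these. Two such lifts differ by a character of $\mathcal G(\A)$ trivial on $\mathcal G(\Q) \mathcal G(\R)$, so they coincide by strong approximation. Hence the lifts are compatible with all arrows in \eqref{eq:groups}. For the same reason, the groups in the first row act only on the factor belonging to $\Wb_1$, and do so by the usual formulas in the Schr\"odinger model $\Sc(W \otimes \A)$. We choose the sign in \eqref{eq:sympl} so that $\left(\begin{smallmatrix} 1 & r \\ 0 & 1 \end{smallmatrix}\right) \in \SL_2(\R)$ acts there by $e^{2\pi i r Q}$.

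Take $U^- := \C \cdot (i, 1) \subset V_\R$ as base point, and let $U^+$ be its orthogonal complement. We write $I$ for multiplication by $i$ on $V_\R$, to distinguish it from the scalar $i$ in the coefficients. The tangent spaces of $\mathcal B$ and $\mathcal D$ at the base point are
\[
\pf_Y = \Hom_\C(U^-, U^+) \subset \pf_Z = \Hom_\R(U^-, U^+),
\]
with complex structure $x \mapsto x \circ I$.

The two real places of $F$ decompose $W_\R$ into two orthogonal complex lines. Let $\kappa \in \SU(W_\R) = \SL(\Pi)$ act by $i$ on one of them and by $-i$ on the other. Let $\sigma$ be the involution of $V_\R$ which is $\pm 1$ on $U^\pm$. Then one of $\pm \sigma \otimes \kappa$ is a positive complex structure $\mathcal J$ on $\Wb_\R$. The associated Fock model is a subspace $\Sym(\Lb) \subset \Sc_\infty$, where $\Lb \subset \Wb \otimes_\Q \C$ is an eigenspace of $\mathcal J$. We recall the action of the Lie algebra on it (see e.g.\ \cite[Section~6]{KM90}). An element commuting with $\mathcal J$ acts in the natural way, plus half of its trace on $\Lb$. An element $x$ anticommuting with $\mathcal J$ has components in $\Sym^2 \Lb$ and $\Sym^2 \overline\Lb$. The first acts as multiplication by a quadratic polynomial $m_x$, and the second as a differential operator of order two with constant coefficients.

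By \eqref{eq:realform} we have
\[
\Lb = (U^+ \otimes_\R \C\varpi) \oplus (U^- \otimes_\R \C \overline\varpi)
\]
for an eigenvector $\varpi \in \Pi \otimes \C$ of $\kappa$. For $u \in U^+$ put
\[
t(u) := u \otimes \varpi, \qquad t^\pm(u) := t(u) \mp i\, t(Iu).
\]
Then $t^\pm(u)$ is an eigenvector of $I$ with eigenvalue $\pm i$. So $t^+(u)$ and $t^-(u)$ lie in different eigenspaces of the involution $I \otimes \kappa$. These eigenspaces are the summands of $\Wb_\R$ belonging to the two real places of $F$. We label the places so that $W_\R = W_+ \oplus W_-$ and $t^\pm(u)$ lies in the summand $\Lb_\pm$ of $\Lb$ belonging to $V_\R \otimes_\C W_\pm$. We will see in Lemma~\ref{lem:restrict} that this agrees with the labels in \eqref{eq:eta}.

Fix a unit vector $v \in U^-$, and define $\Lb$-valued one-forms on $\pf_Z$ by
\[
\tau^\pm(x) := t(xv) \mp i\, t(xIv).
\]
They have types $(1,0)$ and $(0,1)$, and
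\begin{equation}\label{eq:linear}
\tau^\pm(x) = \begin{cases} t^\pm(xv) & \text{if $x$ is complex linear,} \\ t^\mp(xv) & \text{if $x$ is antilinear.} \end{cases}
\end{equation}
We consider the following two-forms with values in $\Sym(\Lb)$:
\[
\varphi_Z := \tau^+ \wedge \tau^- \ \text{ on } \pf_Z, \qquad
\varphi_F := \pr_+^* \tau^+ \wedge \pr_-^* \tau^- \ \text{ on } \pf_Y \oplus \pf_Y .
\]
The first is a multiple of the Kudla--Millson form \cite{KM90}. The second is a product of the one-forms of Kazhdan and Borel--Wallach \cite[Chapter~VIII]{BW00}. The following lemma is known from these sources, and we include the short verification.

\begin{lemma}\label{lem:cocycle}
The forms $\varphi_Z$ and $\varphi_F$ are relative Lie algebra cocycles for $H(\R)$ and $G_F(\R)$, respectively.
\end{lemma}
\begin{proof}
The Lie algebra of $\SO(U^+) \times \SO(U^-)$ has trace zero on $\Lb$, and so acts naturally. The value
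\[
\varphi_Z(x, x') = 2i \big(t(xv)\, t(x'Iv) - t(x'v)\, t(xIv)\big)
\]
does not depend on the unit vector $v$. Hence $\varphi_Z$ is invariant.

Next, let $(k, \zeta) \in \mathrm U(U^+) \times \mathrm U(U^-)$ with $\zeta \det k = 1$, viewed in the factor of $G_F(\R)$ labelled $+$. Its determinant on $\Lb_+$ is $\zeta^{-1} \det k = \zeta^{-2}$. It therefore sends $t^+(xv)$ to $\zeta^{-1} t^+(kxv) = \tau^+(k x \zeta^{-1})$. So $\tau^+$ is invariant for this factor, and in the same way $\tau^-$ is invariant for the other one.

An element $x \in \pf_Z$ interchanges $U^+ \otimes \Pi$ and $U^- \otimes \Pi$. Each term of its differential operator thus differentiates in a variable from $U^-$, and kills the values of our forms. The polynomial $m_x$ is a constant multiple of $t(xv)(v \otimes \overline\varpi) + t(xIv)(Iv \otimes \overline\varpi)$. We can write it as $s^+ \tau^+(x) + s^- \tau^-(x)$ with fixed $s^\pm \in \Lb_\pm$. Hence
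\[
d \varphi_Z = (s^+ \tau^+ + s^- \tau^-) \wedge \tau^+ \wedge \tau^- = 0.
\]
If $x \in \pf_Y$ acts only on the summand labelled $\pm$, then $m_x = s^\pm \tau^\pm(x)$. So $d\tau^\pm = s^\pm \tau^\pm \wedge \tau^\pm = 0$ for that factor, and $\varphi_F$ is closed.
\end{proof}

A cocycle $\varphi$ for $\mathcal G$ and a vector $\Phi \in \Sc_{\mathrm f}$ give a closed two-form $\Theta(\varphi, \Phi)$ on the symmetric space, by
\[
\Theta(\varphi, \Phi)(g_* x, g_* x') := \Theta\big(\omega(g) \varphi(x, x') \otimes \Phi\big), \qquad g \in \mathcal G(\R).
\]
The map $\Phi \mapsto \Theta(\varphi, \Phi)$ is $\mathcal G(\Q)$-equivariant. In particular, each form descends to an arithmetic quotient.

Fix a finite Schwartz function $\phi_0$ for $\Wb_0$ such that
\begin{equation}\label{eq:phi0}
\Theta(1 \otimes \phi_0) = 1,
\end{equation}
where $1$ is the vacuum vector. It exists because the sum of a Gaussian over a sufficiently sparse lattice is non-zero. For $\phi \in \Sc(\hat W) = \Sc(\hat M)$, we define closed forms
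\[
\theta_F(\phi) := \Theta(\varphi_F, \phi \otimes \phi_0) \ \text{ on } Y_F, \qquad
\theta_Z(\phi) := \Theta(\varphi_Z, \phi \otimes \phi_0) \ \text{ on } Z.
\]

\begin{lemma}\label{lem:restrict}
These forms restrict as follows.
\begin{enumerate}
\item We have $\theta_F(\phi)|_Y = \theta_Z(\phi)|_Y$.
\item As $\phi$ varies, the forms $\theta_F(\phi)|_S$ and $\eta_{a, \phi}$ span the same space.
\item Up to non-zero constants, the $dz \wedge d\overline w$ and $d\overline z \wedge dw$ components of $\theta_Z(\phi)|_{X \times X_C}$ are the theta kernels on $\SL_2 \times C^1$ attached to $\psi_+ \otimes \phi$ and $\psi_- \otimes \phi$. Here
\[
\psi_\pm(\lambda) := l_\pm(\lambda)^2\, e^{-2\pi (a_+ |\lambda_+|^2 - a_- |\lambda_-|^2)},
\]
and $(l_+, l_-)$ is either $(\lambda_+, \overline{\lambda_-})$ or $(\overline{\lambda_+}, \lambda_-)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $\varphi_F$ and $\varphi_Z$ restrict to $\tau^+ \wedge \tau^-$ on $\pf_Y$, and the two actions of $G(\A)$ agree. This gives (1).

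Let $u$ span the complex line $U^+ \cap (V_1 \otimes \R)$, and put $t^\pm := t^\pm(u)$. On the tangent spaces of the first row of \eqref{eq:varieties}, our cocycles take values in $\C[t^+, t^-]$. So the factor belonging to $\Wb_0$ is the vacuum vector, and it contributes $1$ by \eqref{eq:phi0}.

In $\Sc(W_\R)$, the vacuum vector is the Gaussian for the decomposition $W_+ \oplus W_-$. The vector $t^\pm$ is this Gaussian times a linear form $l_\pm$ on $W_\pm$. The forms $l_+$ and $l_-$ are eigenvectors of $I$ with opposite eigenvalues, so up to scalars they are as in (3). The products $l_+ l_-$ and $l_\pm^2$ are harmonic, and therefore correspond to $t^+ t^-$ and $(t^\pm)^2$. Since the $(1,0)$-form $\tau^+$ is invariant, $t^+$ has weight $2$ under $\SO(2) \subset \SL_2(\R)$. A negative definite plane gives only negative weights, so $a_+ > 0$.

It follows that $\theta_F(\phi)|_S$ is a non-zero constant multiple of \eqref{eq:eta}, with $l_+ l_-$ in place of $\lambda_+ \overline{\lambda_-}$. The substitution $\lambda \mapsto \overline\lambda$ exchanges the two possibilities for $(l_+, l_-)$, which proves (2).

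Finally, the tangent spaces of the two factors of $\Hb \times \Hb$ consist of the complex linear and the antilinear maps $U^- \to \C u$. By \eqref{eq:linear}, in suitably scaled coordinates at the base point,
\[
\varphi_Z = (t^+ dz + t^- dw) \wedge (t^- d\overline z + t^+ d\overline w).
\]
This gives (3).
\end{proof}

\subsection{Comparing line bundles}\label{subsec:compare}
By Lemma~\ref{lem:restrict}, the class of $\theta_F(\phi)|_S$ lies in $\Ec_K$. Let $\Lc_\phi \in \Pic(S)_\C$ be its normalized lift. By Proposition~\ref{prop:geometry}, there is a unique $\widetilde\Mc_\phi \in \Pic(Z)_\C$ with class $[\theta_Z(\phi)]$. We denote its restriction to $X \times X_C$ by $\Mc_\phi$.

\begin{proposition}\label{prop:compare}
Suppose that $E_K$ is not an isogeny factor of $A$. Then for every $\phi \in \Sc(\hat W)$ and every $\pi \colon J \to A$,
\[
\pi(\Lc_\phi|_X) = \pi(\Mc_\phi|_{X \times \{w_0\}}).
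\]
\end{proposition}
\begin{proof}
Let $B \subset J$ be the image of $\Pic^0(\overline Y)$ under pullback along $\overline X \to \overline Y$. Since $H^2(Y_F, \Q)$ is pure, Lemma~\ref{lem:pic} gives $\Nc \in \Pic(Y_F)_\C$ with
\[
c_1(\Nc) = [\theta_F(\phi)]^{\Hdg}.
\]

We first restrict $\Nc$ to $S$. The projection to Hodge classes commutes with restriction, and $[\theta_F(\phi)]|_S$ already lies in $\Hdg(S)_\C$. Hence $c_1(\Nc|_S) = c_1(\Lc_\phi)$. If $F$ is a field, this means that $\Nc|_S = \Lc_\phi$.

If $F = \Q \times \Q$, then $Y_F = Y \times Y$ and the decomposition $W = W_+ \oplus W_-$ is rational. So $[\theta_F(\phi)]$ lies in $H^1(Y) \otimes H^1(Y) = H^1(\overline Y) \otimes H^1(\overline Y)$. We can then choose $\Nc$ to be a combination of divisorial correspondences on $\overline Y \times \overline Y$, whose restrictions to all horizontal and vertical fibers lie in $\Pic^0(\overline Y)$. The pullback of $\Nc$ to $\overline X \times \overline X$ differs from $\Lc_\phi$ by the pullbacks of its restrictions to the two axes, and these restrictions lie in $B(\C)_\C$. In both cases we have
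\begin{equation}\label{eq:first}
\Lc_\phi|_X \equiv \Nc|_X \pmod{B(\C)_\C}.
\end{equation}

Now we restrict to $Y$. By Lemma~\ref{lem:restrict}, the class $[\theta_F(\phi)]|_Y$ equals $c_1(\widetilde\Mc_\phi|_Y)$. In particular it lies in $\Hdg(Y)_\C$, so
\[
c_1(\Nc|_Y) = \big([\theta_F(\phi)]|_Y\big)^{\Hdg} = c_1(\widetilde\Mc_\phi|_Y).
\]
By Lemma~\ref{lem:pic}, the difference $\Nc|_Y - \widetilde\Mc_\phi|_Y$ comes from $\Pic^0(\overline Y)_\C$. Restricting it to $X$ and using \eqref{eq:varieties} and \eqref{eq:first}, we obtain
\[
\Lc_\phi|_X \equiv \Mc_\phi|_{X \times \{w_0\}} \pmod{B(\C)_\C}.
\]
By Proposition~\ref{prop:geometry}, the abelian variety $B$ is isogenous to a power of $E_K$. Therefore $\pi(B) = 0$.
\end{proof}

\subsection{Theta correspondences between Jacobians}\label{subsec:corr}
Put $\rho_\phi := \rho_{\Mc_\phi} \in \Hom(J_C, J)_\C$. By the uniqueness of $\widetilde\Mc_\phi$, the map $\phi \mapsto \Mc_\phi$ is linear and equivariant for $\SL_2(\Q) \times C^1(\Q)$. We use this to remove the last term in \eqref{eq:fiber}.

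\begin{proposition}\label{prop:constant}
We have $\Mc_\phi(\xi) = 0$ for all $\phi$. Hence $\Mc_\phi|_{X \times \{w_0\}} = \rho_\phi(w_0 - \xi)$.
\end{proposition}
\begin{proof}
Write $b(\phi) := \Mc_\phi(\xi)$. By the compatibilities of $\xi$, this does not depend on the level of $X_C$. The map $b$ is equivariant for $\SL_2(\Q)$ and invariant under $C^1(\Q)$.

For all large primes $p$, we can identify $C \otimes \Q_p$ with $M_2(\Q_p)$ so that $Q$ is a unit times the determinant, and so that $\phi = \phi^p \otimes \phi_p$ with $\phi_p$ the characteristic function of $M_2(\Z_p)$. Fix such a $p$ prime to the level. Let $T$ and $T'$ be the Hecke operators for the $\SL_2(\Z_p)$-double coset of $\mathrm{diag}(p, p^{-1})$ in the two factors of $(\SL_2 \times C^1)(\Q_p)$. They have degree $p^2 + p$.

We claim that $T\phi = T'\phi$, which is a form of Eichler's commutation relation. Indeed, $\Wb_1 \otimes \Q_p$ is a tensor product of three symplectic planes, and our two groups act on the first two of them. Up to scalars, $\phi_p$ is the unique vector fixed by the self-dual lattice $\Z_p^2 \otimes \Z_p^2 \otimes \Z_p^2$. Pass to the Schr\"odinger model given by a polarization of the third plane. There $\phi_p$ is again a multiple of the characteristic function of $M_2(\Z_p)$, and the two groups act by left and right translation. So $T'\phi_p$ is obtained from $T\phi_p$ by transposing the argument. But $T\phi_p$ is bi-invariant under $\GL_2(\Z_p)$, hence invariant under transposition. This proves the claim.

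By strong approximation, both operators act on $\phi$ through sums of rational elements. We conclude that
\[
T\, b(\phi) = b(T\phi) = b(T'\phi) = (p^2 + p)\, b(\phi).
\]
By the Weil bound, the eigenvalues of $T$ on weight two cusp forms have absolute value less than $p^2 + p$. So $T - (p^2 + p)$ is an isogeny of $J$, and is invertible on $J(\C)_\C$.
\end{proof}

Next we show that the $\rho_\phi$ have no common kernel. The computation is the standard one for the Shimizu lift.

\begin{lemma}\label{lem:shimizu}
Let $\Gamma'$ be the level of $X_C$, and let $\beta \in H_1(J_C, \C)$ be a non-zero class of pure Hodge type. Then there is a $\Gamma'$-invariant $\phi$ with $\rho_\phi(\beta) \neq 0$.
\end{lemma}
\begin{proof}
By Poincar\'e duality, $\beta$ is the class of $g(w)\,dw$ or of its complex conjugate, where $g \neq 0$ is a cusp form of weight two on $\Gamma'$. Consider the first case. Up to sign, the image of $\rho_\phi(\beta)$ in $H^1(X, \C)$ is the class of the fiber integral
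\[
\int_{X_C} \theta_Z(\phi) \wedge g(w)\,dw = f_\phi(z)\, dz .
\]
This also holds if $X_C$ has cusps, since $g$ decays rapidly and the theta form has moderate growth. The form $f_\phi\, dz$ is closed and of moderate growth, so $f_\phi$ is a holomorphic modular form of weight two. Its class is non-zero as soon as $f_\phi \neq 0$.

Let $\tilde g$ be the bounded function on $\Gamma' \backslash C^1(\R)$ attached to $g$ and the base point $w_0$. We apply Lemma~\ref{lem:restrict} and unfold. For $m \neq 0$, the coefficient of $e^{2\pi i m r}$ in $f_\phi(r + i)$ is a non-zero constant times
\begin{equation}\label{eq:coefficient}
\sum_{\substack{\lambda \in \Gamma' \backslash W \\ Q(\lambda) = m}} \phi(\lambda)\, O(\lambda), \qquad
O(\lambda) := \int_{C^1(\R)} \psi_+(h^{-1} \lambda)\, \tilde g(h)\, dh .
\end{equation}

We evaluate $O$ at $h_1 \mu$, where $h_1 \in C^1(\R)$ and $0 \neq \mu \in W_+$. Rescale $\mathbf j$ over $\R$ so that $\mathbf j^2 = 1$, and write $h = \alpha + \alpha' \mathbf j$ with $|\alpha|^2 - |\alpha'|^2 = 1$. The components of $h^{-1}\mu$ in $W_+$ and $W_-$ are $\overline\alpha \mu$ and $-\alpha' \mathbf j \mu$. Thus $\psi_+(h^{-1}\mu)$ is a non-zero constant times $\alpha^2$ or $\overline\alpha^2$, times $e^{-2\pi |Q(\mu)| (|\alpha|^2 + |\alpha'|^2)}$.

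Let $\zeta$ be the coordinate of $h w_0$ in the unit disc centered at $w_0$, and write $h_1^*(g\, dw) = g_1(\zeta)\, d\zeta$. Then $\tilde g(h_1 h)$ is a constant times $g_1(\zeta)$, times $\alpha^{-2}$ or $\overline\alpha^{-2}$. The integrand comes from a differential form on the disc, so it is right invariant under the stabilizer of $w_0$. Hence the two powers of $\alpha$ cancel, and
\[
O(h_1 \mu) = c \int_{|\zeta| < 1} g_1(\zeta) \exp\Big(-2\pi |Q(\mu)| \frac{1 + |\zeta|^2}{1 - |\zeta|^2}\Big) \frac{d\zeta\, d\overline\zeta}{(1 - |\zeta|^2)^2} = c'\, g_1(0)
\]
with $c, c' \neq 0$. This is non-zero if $g(h_1 w_0) \neq 0$.

The function $O$ is continuous where $Q \neq 0$, so $O(\lambda_0) \neq 0$ for some $\lambda_0 \in W$ with $m := Q(\lambda_0) \neq 0$. The finite adelic points of $C^1$ act simply transitively on the closed subset $\{Q = m\}$ of $\hat W$. Let $\hat\Gamma'$ be the closure of $\Gamma'$. Choose a $\hat\Gamma'$-invariant $\phi$ whose restriction to $\{Q = m\}$ is the characteristic function of $\hat\Gamma' \lambda_0$. Then \eqref{eq:coefficient} consists of the single term $O(\lambda_0)$, so $f_\phi \neq 0$.

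In the second case, the same argument applies with $\psi_-$ and $W_-$, and gives a non-zero antiholomorphic form.
\end{proof}

\begin{proposition}\label{prop:span}
Let $A$ be any complex abelian variety, and fix the level $\Gamma'$ of $X_C$. Let $\phi$ run over the $\Gamma'$-invariant Schwartz functions, and $\pi$ over the homomorphisms from modular Jacobians to $A$. Then the maps $\pi \circ \rho_\phi$ span $\Hom(J_C, A)_\C$.
\end{proposition}
\begin{proof}
We may assume that $A$ is simple. The algebra $R := \End(A)_\C$ is semisimple. For any abelian variety $A'$, composition
\[
\Hom(A', A)_\C \times \Hom(A, A')_\C \to R
\]
identifies each of these free $R$-modules with the dual of the other, by Poincar\'e reducibility.

The maps $\pi \circ \rho_\phi$ span an $R$-submodule of $\Hom(J_C, A)_\C$. If it is proper, then there is a non-zero $s \in \Hom(A, J_C)_\C$ with $\pi \circ \rho_\phi \circ s = 0$ for all $\pi$ and $\phi$. Letting $\pi$ vary, we get $\rho_\phi \circ s = 0$ for all $\phi$. The subspace $s(H_1(A, \C))$ is non-zero and is the sum of its Hodge components. This contradicts Lemma~\ref{lem:shimizu}.
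\end{proof}

\subsection{Chow--Heegner points}\label{subsec:proofs}
We can now prove the statements from the introduction. An equality of two $\Q$-subspaces of $A(\C)_\Q$ may be checked after tensoring with $\C$.

\begin{proof}[Proof of Theorem~\ref{thm:exotic}]
The space $\Ec_K$ is spanned by rational Hodge classes. By Lemma~\ref{lem:restrict}, it is also spanned by the classes of the $\Lc_\phi$, as $a$ and $\phi$ vary. So $P_{F,K}(A)_\C$ is spanned by the points $\pi(\Lc_\phi|_X)$. Propositions~\ref{prop:compare} and~\ref{prop:constant} give
\begin{equation}\label{eq:identity}
\pi(\Lc_\phi|_X) = (\pi \circ \rho_\phi)(w_0 - \xi).
\end{equation}
For fixed $a$, the points on the right span $\Heeg_{K, C_a}(A)_\C$ by Proposition~\ref{prop:span}. It remains to sum over $a$ and apply Lemma~\ref{lem:algebras}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:exotic} and~\ref{thm:tate}, it is enough to show that $\omega_1$, $\omega_2$ and the modular curves on $S$ give points in $\sum_K \Heeg_{K, M_2(\Q)}(A)$.

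Both $\omega_1$ and $\omega_2$ restrict to $\Omega^1_X$. This bundle is torsion in $\Pic(X)$, since the discriminant function trivializes its sixth power. It follows that the normal bundle of the immersion $X \to S$ is torsion as well.

Let $X' \subset S$ be a modular curve. By adjunction, $\Oc(X')|_X$ is a power of the normal bundle, twisted by a divisor supported at points where $\Delta$ meets a translate $\gamma\Delta \neq \Delta$. Such a point is fixed by the matrix $\nu := \gamma' \mathrm{adj}(\gamma)$, where the prime denotes conjugation in $F$. Since $\nu' = \mathrm{adj}(\nu)$, we can write $\nu = r + \sqrt D\, \nu_0$ with $r \in \Q$ and $\nu_0 \in M_2(\Q)$ of trace zero. We have $\nu_0 \neq 0$ because $\gamma\Delta \neq \Delta$. So the point is a CM point of $X$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:elliptic} and~\ref{cor:fibers}]
The first part of Corollary~\ref{cor:elliptic} follows from Theorems~\ref{thm:exotic} and~\ref{thm:GZ}. Suppose that some element of $P_F(E)$ has non-zero trace. By Theorem~\ref{thm:main}, the same is true for an element of some $\Heeg_{K,C}(E)$. Then the trivial character occurs in Theorem~\ref{thm:GZ}, so $L(E/K, s)$ has a simple zero and $\mathrm{ord}_{s=1} L(E, s) \le 1$. Since $E(\Q)$ is infinite, Kolyvagin's theorem \cite{Kol90} gives $L(E, 1) = 0$. This proves the second part.

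For Corollary~\ref{cor:fibers}, take $F = \Q \times \Q$. With a suitable sign convention for $\mathcal P$, the bundle \eqref{eq:poincare} restricts on the diagonal to
\[
(f + f')^*\Oc(O) - f^*\Oc(O) - f'^*\Oc(O).
\]
For $f = f'$ this equals $2 f^*\Oc(O)$. Hence the points in the corollary span $P_{F,K}(A)$, and Theorem~\ref{thm:exotic} applies.
\end{proof}

\section{An example}\label{sec:example}
We show that the points obtained depend on $F$, and that they need not come from CM points on modular curves. Let $E = X_0(14)$ and $K = \Q(\sqrt{-11})$. The primes $2$ and $7$ are inert in $K$, and $E$ has multiplicative reduction at both. So for every ring class character $\chi$ of conductor prime to $14$, the function $L(E/K, \chi, s)$ has sign $-1$, and $C(E, \chi)$ is the quaternion algebra of discriminant $14$. By Cornut and Vatsal \cite{CV07}, the zero is simple for infinitely many $\chi$ of $3$-power conductor.

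Fix such a $\chi$ of order greater than $4$. The representation of $\mathrm{Gal}(\overline\Q/\Q)$ induced from $\chi$ is irreducible, and is not induced from any other quadratic field. By Theorem~\ref{thm:GZ}, it occurs in $\Heeg_{K', C}(E)_\C$ only if $K' = K$ and $C$ has discriminant $14$. In particular, every divisor supported on CM points and cusps of a modular curve has zero component in the line $E^\chi$.

For $F = \Q(\sqrt 2)$ we have $K^* = \Q(\sqrt{-22})$. In this field $2$ is ramified and $7$ is inert, so it splits $C(E, \chi)$. Corollary~\ref{cor:elliptic} gives
\[
E^\chi \subset P_{F,K}(E)_\C .
\]
Thus some line bundle on a Hilbert modular surface for $\Q(\sqrt 2)$ restricts to a class on the diagonal curve of which no non-zero multiple is supported on CM points.

For $F = \Q(\sqrt 5)$ we have $K^* = \Q(\sqrt{-55})$. Now $2$ splits in $K^*$, so $K^*$ does not split $C(E, \chi)$. By Theorem~\ref{thm:main}, the point \eqref{eq:point} has zero component in $E^\chi$ for every line bundle on every Hilbert modular surface for $\Q(\sqrt 5)$.

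\end{document}
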